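\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\cp{\,\square\,}
\newcommand{\ci}{\chi_{\rm i}}

\begin{document}

\title{The indicated chromatic number is unbounded on $3$-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the indicated coloring game, Ann points to the vertices of a graph $G$ one at a time, and Ben colors them properly from a fixed set of colors. Ann wins if all vertices get colored, and the least number of colors with which she can win is the indicated chromatic number, $\ci(G)$. Grzesik conjectured in 2012 that $\ci$ is bounded by a function of the chromatic number, and he asked whether a win for Ann with $k$ colors implies a win with $k+1$ colors.

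We disprove the conjecture and answer the question in the negative. In fact, for every finite set $S$ of integers larger than $2$ we construct a connected $3$-chromatic graph on which Ben wins with $q\ge 3$ colors if and only if $q\in S$. We also show that the indicated chromatic number of a $4$-colorable graph can be linear in its order, and that $\ci$ remains unbounded on $3$-colorable graphs of arbitrarily large girth. Finally, $\ci(G\cp H)$ is not bounded by any function of $\ci(G)$ and $\ci(H)$, which rules out a Sabidussi-type equality for this invariant.
\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C57, 05C15

\section{Introduction}
\label{sec:intro}

In the classical coloring game~\cite{bo-1991,ga-81}, two players with opposite goals take turns coloring the vertices of a graph. The resulting invariant is unbounded even on bipartite graphs; see the survey~\cite{bagr-07}. Grytczuk suggested dividing the roles differently, so that one player controls the order of the vertices and the other controls the colors. This game was first studied by Grzesik~\cite{gr-2012}.

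The \emph{indicated coloring game} with $q$ colors on a graph $G$ proceeds in rounds. Ann indicates a vertex that has no color yet, and Ben must give it one of the $q$ colors that does not appear on its neighbors. Ben wins as soon as some uncolored vertex has all $q$ colors in its neighborhood, and Ann wins if the whole graph gets colored. The \emph{indicated chromatic number} $\ci(G)$ is the least $q$ for which Ann has a winning strategy. Clearly, $\ci(G)\ge\chi(G)$.

Two problems have accompanied the game since its introduction. The first is Grzesik's conjecture that $\ci$ is bounded by a function of $\chi$ (see~\cite{gr-2012} and the account in~\cite{la-2014}). Grzesik proved that Ann wins on bipartite graphs with any number $q\ge2$ of colors, and that $\ci$ is at most roughly $4\chi$ for random graphs. Laso\'n~\cite{la-2014} showed that the two invariants coincide for matroids. In the other direction, Grzesik found graphs with $\ci=\frac43\chi$. The best lower bound we know of is due to Gu, Jiang, Zhou, Zhu and Zhu~\cite{gu-2025}, who obtained $\ci>(\frac32-\varepsilon)\chi$ for every $\varepsilon>0$ and recorded as open whether $\ci\le C\chi$ holds for some constant $C$.

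The second problem, also from~\cite{gr-2012}, asks whether Ann wins with every number $q\ge\ci(G)$ of colors. It mirrors a question that Zhu~\cite{zhu-1999} posed for the classical game. The answer is positive for chordal graphs, cographs, complements of bipartite graphs and several other hereditary classes~\cite{francis-2018,raj-2015}. For monotonicity and its failure in other coloring games we refer to Hollom~\cite{hollom-2023}.

We settle both problems. Our starting point is an idea from the indicated domination game of Bre\v sar, Bujt\'as, Ir\v si\v c, Rall and Tuza~\cite{idg-2024}. In their proof that the indicated domination number is at least the upper domination number, the responding player fixes a minimal dominating set in advance and answers from it, whichever vertices are indicated. We let Ben fix a proper coloring in advance. This alone cannot win, so the graph is designed to offer him, in every order of the vertices, one moment at which leaving that coloring is decisive. For powers of paths, the responding player in~\cite{idg-2024} plays separately in sections that do not disturb one another, and we follow the same principle to obtain a linear lower bound.

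Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:prelim} contains the strategy of Ben and the two building blocks of our graphs. In Section~\ref{sec:main} we construct, for each $k\ge3$, a $3$-chromatic graph on which Ben wins with $q\ge3$ colors exactly when $q=k$. We deduce that the set of all $q\ge 3$ for which Ben wins on a $3$-chromatic graph can be any finite set, and we apply the construction to a problem of Bre\v sar, Jakovac and \v Stesl~\cite{bjs-2021} on Cartesian products. In Section~\ref{sec:linear} we find $4$-colorable graphs of order $n$ with $\ci=\Theta(n)$, and in Section~\ref{sec:girth} we find $3$-colorable graphs whose girth and indicated chromatic number are both arbitrarily large. Some questions are collected in Section~\ref{sec:conclude}.

\section{Notation}
\label{sec:notation}

All graphs are finite and simple. We write $n(G)$ for the order of $G$, $N(v)$ for the set of neighbors of a vertex $v$, and $[k]$ for $\{1,\ldots,k\}$. A \emph{$k$-coloring} is a proper vertex coloring with colors from $[k]$, and partial colorings are also assumed to be proper. In the \emph{Cartesian product} $G\cp H$, two vertices of $V(G)\times V(H)$ are adjacent if they are equal in one coordinate and adjacent in the other. We say that a player \emph{wins} if that player has a winning strategy. With a fixed number of colors, Ben wins on a disjoint union of graphs if and only if he wins on one of them.

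Given a partial $k$-coloring of $G$, a color is \emph{available} at an uncolored vertex $v$ if no neighbor of $v$ has it. An available color is \emph{fatal} at $v$ if assigning it to $v$ gives a partial coloring that does not extend to a $k$-coloring of $G$. A $k$-coloring $\varphi$ of $G$ is \emph{fragile} if for every ordering $v_1,\ldots,v_n$ of $V(G)$ there is an index $i$ such that, when $v_1,\ldots,v_{i-1}$ are colored according to $\varphi$, some color is fatal at $v_i$. Such an index satisfies $i\ge2$, since the colors of $\varphi$ can be permuted.

For $k\ge3$, the \emph{frame} $F_k$ is the direct product $K_3\times K_k$. Its vertex set is $[3]\times[k]$, and $(s,j)$ is adjacent to $(s',j')$ if $s\ne s'$ and $j\ne j'$. We say that $(s,j)$ lies in \emph{row} $s$ and \emph{column} $j$, and we compute row indices modulo $3$. A column is \emph{rainbow} in a coloring if its three vertices have distinct colors. Every independent set of $F_k$ is contained in a row or in a column. Hence, in any coloring of $F_k$:
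\begin{itemize}
\item[(F1)] a color that is repeated in a column occurs in no other column;
\item[(F2)] if column $j$ is rainbow, then the color of $(s,j)$ occurs only in row $s$.
\end{itemize}
The analogue of (F1) for $K_2\times K_k$ is the familiar reason why the classical coloring game may need many colors on a bipartite graph.

\section{Preliminary results}
\label{sec:prelim}

\begin{proposition}
\label{prop:fragile}
If $G$ has a fragile $k$-coloring, then Ben wins on $G$ with $k$ colors.
\end{proposition}

\begin{proof}
Ben answers according to the fragile coloring until some color is fatal at the indicated vertex, and then he plays that color. By fragility this happens before $G$ is fully colored, and afterwards the coloring cannot be completed.
\end{proof}

The relevance of unique colorability to the game was noticed already in~\cite{gr-2012}. Our graphs have many different colorings, so we use a criterion in which uniqueness is needed only near the end of the game.

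\begin{proposition}
\label{prop:criterion}
Let $\varphi$ be a $k$-coloring of $G$, and let $\mathcal T$ be a family of at least two pairwise disjoint nonempty subsets of $V(G)$. Assume the following.
\begin{itemize}
\item[{\rm (a)}] For every $T\in\mathcal T$ and $v\in T$ there is a color $\psi(v)\ne\varphi(v)$ such that $\psi(v)\notin\varphi(N(v)-T)$.
\item[{\rm (b)}] If $X\subseteq V(G)$ meets all but at most two members of $\mathcal T$, then $|\varphi(X)|\ge k-2$, and every $k$-coloring of $G$ that agrees with $\varphi$ on $X$ equals $\sigma\circ\varphi$ for some permutation $\sigma$ of $[k]$.
\end{itemize}
Then $\varphi$ is fragile. More precisely, every ordering of $V(G)$ contains a vertex $v\in\bigcup\mathcal T$ at which $\psi(v)$ is fatal when the predecessors of $v$ are colored according to $\varphi$.
\end{proposition}

\begin{proof}
Fix an ordering and mark the earliest vertex of each member of $\mathcal T$. Let $u$ and $w$ be the last two marked vertices, with $u$ before $w$. For $v\in\{u,w\}$, the set $X_v$ of predecessors of $v$ meets all but at most two members of $\mathcal T$.

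If $\varphi(u)\in\varphi(X_u)$, put $v=u$. Otherwise $|\varphi(X_w)|\ge|\varphi(X_u)|+1\ge k-1$, and we put $v=w$. In both cases, at least one of the colors $\varphi(v)$ and $\psi(v)$ belongs to $\varphi(X_v)$.

Since $v$ is marked, $\psi(v)$ is available at $v$ by (a). Suppose that a $k$-coloring $f$ agrees with $\varphi$ on $X_v$ and satisfies $f(v)=\psi(v)$. By (b) we have $f=\sigma\circ\varphi$, where $\sigma$ fixes every color of $\varphi(X_v)$. However, $\sigma$ maps $\varphi(v)$ to $\psi(v)$, so it fixes neither of these two colors. This contradiction shows that $\psi(v)$ is fatal.
\end{proof}

We next describe the members of $\mathcal T$. Fix $k\ge3$. A \emph{type} is a quadruple $(s;a,b,c)$, where $s\in[3]$ and $a,b,c\in[k]$ are distinct. A \emph{trap} of this type and of \emph{length} $t\ge1$ consists of the cycle
$$x_1y_1\cdots x_ty_t\,x'_1z_1\cdots x'_tz_t\,x_1$$
and the chord $y_1z_1$. Each of its vertices $v$ is given a list $L(v)$, a color $\varphi(v)\in L(v)$ and a row $\rho(v)$ as follows.
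\begin{center}
\begin{tabular}{c|cccc}
$v$ & $x_i$ & $y_i$ & $x'_i$ & $z_i$\\ \hline
$L(v)$ & $\{a,b\}$ & $\{a,b\}$ & $\{a,c\}$ & $\{a,c\}$\\
$\varphi(v)$ & $a$ & $b$ & $a$ & $c$\\
$\rho(v)$ & $s$ & $s+1$ & $s$ & $s+2$
\end{tabular}
\end{center}
Adjacent vertices of a trap differ both in $\varphi$ and in $\rho$. We let $\psi(v)$ be the element of $L(v)$ other than $\varphi(v)$, and we define
$$A(v)=\{(\rho(v),j):\ j\in[k]-L(v)\}\subseteq V(F_k).$$
For traps of length $1$ we omit the subscripts; see Figure~\ref{fig:trap}.

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\node[v,label=left:{$\{\underline{a},b\}$, row $s$}] (x) at (-1.6,0) {$x$};
\node[v,label=right:{$\{\underline{a},c\}$, row $s$}] (xx) at (1.6,0) {$x'$};
\node[v,label=above:{$\{a,\underline{b}\}$, row $s+1$}] (y) at (0,0.9) {$y$};
\node[v,label=below:{$\{a,\underline{c}\}$, row $s+2$}] (z) at (0,-0.9) {$z$};
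\draw (x) -- (y) -- (xx) -- (z) -- (x);
\draw (y) -- (z);
\end{tikzpicture}
\end{center}
\caption{A trap of type $(s;a,b,c)$ and length $1$, with $\varphi$ underlined.}
\label{fig:trap}
\end{figure}

\begin{lemma}
\label{lem:trap}
The only proper coloring of a trap from the lists $L$ is $\varphi$.
\end{lemma}

\begin{proof}
On each of the paths $P=x_1y_1\cdots x_ty_t$ and $P'=x'_1z_1\cdots x'_tz_t$, such a coloring either agrees with $\varphi$ or swaps the two colors. If $P$ is swapped, then $y_t$ has color $a$, so $x'_1$ does not, and $P'$ is swapped as well. The edge $z_tx_1$ gives the converse implication. If both paths are swapped, then the adjacent vertices $y_1$ and $z_1$ both have color $a$. Hence neither path is swapped.
\end{proof}

The following lemma is the core of the construction. It says that every coloring of the frame, other than a coloring by columns, is in conflict with \emph{every} vertex of some trap. Note that $[k]$ serves both as the set of colors and as the set of column indices.

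\begin{lemma}
\label{lem:frame}
If $f$ is a $k$-coloring of $F_k$, then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] There is a permutation $\sigma$ of $[k]$ such that $f(s,j)=\sigma(j)$ for all $s$ and $j$.
\item[{\rm (ii)}] There is a type such that $\varphi(v)\in f(A(v))$ for every vertex $v$ of a trap of this type.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R\subseteq[k]$ be the set of indices of the rainbow columns. By (F1), each of the other $k-|R|$ columns has a color that occurs nowhere else. If $R=\emptyset$, this accounts for all $k$ colors, and (i) follows.

Assume that $R\ne\emptyset$, and let $C_s=\{f(s,j): j\in R\}$ for $s\in[3]$. These three sets are nonempty, and they are pairwise disjoint by (F2). They avoid the $k-|R|$ colors mentioned above, so
\begin{equation}
\label{eq:count}
|C_1|+|C_2|+|C_3|\le|R|.
\end{equation}
The rainbow columns contain $3|R|$ vertices. Hence there are a row $s$ and a color $a\in C_s$ that occurs at least three times in row $s$.

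By~\eqref{eq:count} we have $|C_{s+1}|\le|R|-2$, so we can choose $j\in R-(C_{s+1}\cup\{a\})$. Put $b=f(s+1,j)$. Then $b\in C_{s+1}$, and thus $j\notin\{a,b\}$. In the same way we find $j'\in R$ such that the color $c=f(s+2,j')\in C_{s+2}$ satisfies $j'\notin\{a,c\}$. The colors $a,b,c$ are distinct, so we may consider a trap of type $(s;a,b,c)$.

The set $A(y_i)$ contains the vertex $(s+1,j)$ of color $b$, and $A(z_i)$ contains the vertex $(s+2,j')$ of color $c$. Each of $A(x_i)$ and $A(x'_i)$ omits only two vertices of row $s$, so it contains a vertex of color $a$. This proves (ii).
\end{proof}

We also need to know that the frame by itself is no obstacle for Ann.

\begin{lemma}
\label{lem:ann}
If $k,q\ge3$, then Ann wins on $F_k$ with $q$ colors.
\end{lemma}

\begin{proof}
Ann starts with the triangle $(1,1),(2,2),(3,3)$, whose vertices receive distinct colors $\alpha_1,\alpha_2,\alpha_3$. As long as Ben does not use any of these three colors again, she indicates first the vertices of columns $4,\ldots,k$ and then the remaining vertices. During this phase, $\alpha_s$ is available throughout row $s$. We may thus assume that Ben repeats one of the three colors, and by symmetry that the first one he repeats is $\alpha_1$.

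Suppose that the repetition occurs in row $1$. Then $\alpha_1$ can never be used outside row $1$, so it stays available there, and Ann leaves this row to the end. She now indicates the uncolored vertices of rows $2$ and $3$ other than $(2,3)$ and $(3,2)$. Those in row $2$ are adjacent to $(3,3)$, and those in row $3$ are adjacent to $(2,2)$. Therefore $\alpha_2$ and $\alpha_3$ remain confined to rows $2$ and $3$, respectively, and each remains available in its row. Next she indicates whichever of $(2,3)$ and $(3,2)$ are still uncolored. If both are, she starts with $(2,3)$ when $\alpha_2$ is its only available color, and with $(3,2)$ otherwise. In either case the second vertex keeps an available color. She then finishes row $1$.

Otherwise the repetition occurs in column $1$. Then columns $4,\ldots,k$ are already fully colored without $\alpha_1,\alpha_2,\alpha_3$, and the preceding argument applies within $[3]\times[3]$ with rows and columns interchanged.
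\end{proof}

\section{Graphs with $\ci$ arbitrarily larger than $\chi$}
\label{sec:main}

For $k\ge3$, let $G_k$ be obtained from $F_k$ by adding three traps of length $1$ of every type, all pairwise disjoint, and joining each trap vertex $v$ to the vertices of $A(v)$. The graph $G_k$ is connected, and
$$n(G_k)=3k+36k(k-1)(k-2)<36k^3.$$
Giving color $s$ to row $s$ of the frame, and color $\rho(v)+1$ (modulo $3$) to each trap vertex $v$, yields a $3$-coloring. Since $G_k$ contains triangles, $\chi(G_k)=3$. We extend $\varphi$ from the traps to a $k$-coloring of $G_k$ by setting $\varphi(s,j)=j$.

\begin{theorem}
\label{thm:Gk}
If $k\ge3$, then the $k$-coloring $\varphi$ of $G_k$ is fragile. In addition, for $q\ge3$, Ben wins on $G_k$ with $q$ colors if and only if $q=k$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to the family of all traps. Condition (a) holds because $\varphi(A(v))=[k]-L(v)$. To verify (b), let $X$ meet all but at most two traps. Then $X$ meets a trap of every type, so $\varphi(X)$ contains one of any three colors, and $|\varphi(X)|\ge k-2$.

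Let $f$ be a $k$-coloring that agrees with $\varphi$ on $X$. For every type, some vertex $v$ of a trap of that type has $f(v)=\varphi(v)$, and hence $\varphi(v)\notin f(A(v))$. By Lemma~\ref{lem:frame}, there is a permutation $\sigma$ such that $f=\sigma\circ\varphi$ on the frame. Then $\sigma^{-1}(f(v))\in L(v)$ for every trap vertex $v$, and Lemma~\ref{lem:trap} gives $f=\sigma\circ\varphi$ on all traps. Thus $\varphi$ is fragile, and Ben wins with $k$ colors by Proposition~\ref{prop:fragile}.

Now let $q\ge3$ and $q\ne k$. Ann first gets the frame colored, using Lemma~\ref{lem:ann}. There are no edges between different traps, so it suffices to show how she completes one trap, say of type $(s;a,b,c)$.

If $q>k$, then each vertex of the trap has at least $q-(k-2)\ge3$ available colors. Ann uses the order $y,z,x,x'$, in which every vertex has at most two earlier neighbors within the trap.

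If $q<k$, then by (F1) some column is rainbow. Let $\alpha,\beta,\gamma$ be its colors in rows $s,s+1,s+2$, respectively. By (F2), the colors $\beta,\gamma$ are available at $x$ and $x'$, the colors $\alpha,\gamma$ at $y$, and the colors $\alpha,\beta$ at $z$. If both $x$ and $x'$ have a third available color, then the order $y,z,x,x'$ works again. Otherwise we may assume that only $\beta$ and $\gamma$ are available at $x$, and Ann indicates $x$. If Ben chooses $\beta$, she continues with $z$ and then $y$; if he chooses $\gamma$, she continues with $y$ and then $z$. The first of these two vertices has $\alpha$ available, and the second loses at most one of its two colors. Finally she indicates $x'$. If $x'$ originally had at least three available colors, then one of them is left. If it had only $\beta$ and $\gamma$, then the color of $x$ is left, because $y$ and $z$ are adjacent to $x$.
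\end{proof}

On any graph, Ann wins whenever the number of colors exceeds the maximum degree. Thus Ben wins for only finitely many values of $q$. Our main result shows that for $3$-chromatic graphs there is no further restriction.

\begin{theorem}
\label{thm:spectrum}
For every finite set $S\subseteq\{3,4,\ldots\}$ there exists a connected graph $G_S$ with $\chi(G_S)=3$ such that, for $q\ge3$, Ben wins on $G_S$ with $q$ colors if and only if $q\in S$.
\end{theorem}

\begin{proof}
If $S=\emptyset$, take $K_3$. If $S=\{k_1,\ldots,k_m\}$, take the disjoint union of $G_{k_1},\ldots,G_{k_m}$ and choose a frame vertex $u_i$ in each $G_{k_i}$. For every $i\in[m-1]$, add a new vertex adjacent to $u_i$ and $u_{i+1}$. The resulting graph $G_S$ is connected and $3$-chromatic.

If $q\notin S$, then Ann wins on the graphs $G_{k_i}$ one after another by Theorem~\ref{thm:Gk}, and she ends with the new vertices, which have degree $2$. If $q=k_i$, then in $G_{k_i}$ Ben follows $\varphi$ until he can play a fatal color. Elsewhere he plays any available color, except that he avoids $\varphi(u_i)$ on the new neighbors of $u_i$. This is possible because each of them has only one other neighbor. Hence the moves outside $G_{k_i}$ never prevent him from following $\varphi$. They do not affect his fatal move either, since it is made in a trap.
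\end{proof}

The choice $S=\{3,\ldots,k-1\}$ disproves Grzesik's conjecture. For $k\ge4$ the order of $G_S$ is then at most $\sum_{j<k}36j^3\le9k^4$.

\begin{corollary}
\label{cor:unbounded}
For every $k\ge3$ there exists a connected graph $G$ with $\chi(G)=3$, $\ci(G)=k$ and $n(G)\le9k^4$.
\end{corollary}

The value $3$ cannot be lowered, by Grzesik's theorem on bipartite graphs. Adding a component $K_r$ shows that every pair $(\chi,\ci)=(r,k)$ with $3\le r\le k$ occurs. The question on monotonicity is answered by the graph $G_{k+1}$.

\begin{corollary}
\label{cor:monotone}
For every $k\ge3$ there exists a connected graph on which Ann wins with $k$ colors and Ben wins with $k+1$ colors.
\end{corollary}

Note also that $\ci(G_3)=4$ and $\ci(G_4)=3$, while the disjoint union of these two graphs has indicated chromatic number $5$. So the formula in~\cite{js-2021} that expresses $\ci$ as a maximum over components needs a monotonicity hypothesis, such as the one imposed in~\cite{raj-2015}.

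Sabidussi~\cite{sab-1957} proved that $\chi(G\cp H)=\max\{\chi(G),\chi(H)\}$, and an equality of this kind for $\ci$ was proposed as an open problem in~\cite{bjs-2021}. The next result shows that $\ci(G\cp H)$ admits no upper bound in terms of $\ci(G)$ and $\ci(H)$.

\begin{theorem}
\label{thm:product}
For every $K\ge7$ there exist connected graphs $G$ and $H$ such that $\ci(G)=3$, $\ci(H)=7$ and $\ci(G\cp H)>K$.
\end{theorem}

\begin{proof}
Let $G=G_S$ for $S=\{7,\ldots,K\}$, and let $H$ be obtained from $K_7$ by attaching a leaf $h_0$ to a vertex $h_1$. Then $\ci(G)=3$ and $\ci(H)=7$. Since $G\cp H$ contains $K_7$, it suffices to show that Ben wins with $k$ colors for each $k\in S$.

We first define a second $k$-coloring $\theta$ of $G_k$. On the frame, choose $\theta(s,j)\in\{2s-1,2s\}-\{j\}$. At a trap vertex $v$, exclude the two colors reserved for row $\rho(v)$ and the two colors of $L(v)$. At least $k-4\ge3$ colors remain, so each trap can be colored greedily in the order $y,z,x,x'$. Now extend $\varphi$ and $\theta$ from $G_k$ to $k$-colorings of $G$ that differ at every vertex. For this, use the colors $1,2,3$ and $4,5,6$, respectively, on the graphs $G_j$ with $j\ne k$, and color the connecting vertices of degree $2$ greedily.

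Let $\eta$ be a bijection from $V(K_7)$ to $\{0,\ldots,6\}$ with $\eta(h_1)=0$. Define
$$\Phi(v,h_0)=\varphi(v)\quad\text{and}\quad\Phi(v,h)\equiv\theta(v)+\eta(h)\pmod k\quad\text{for }h\ne h_0.$$
This is a $k$-coloring of $G\cp H$, and Ben follows it. By Proposition~\ref{prop:criterion}, whose hypotheses were checked in Theorem~\ref{thm:Gk}, Ann eventually indicates a vertex $(v,h_0)$, with $v$ in a trap of $G_k$, at which $\psi(v)$ is fatal for the copy of $G_k$ on $V(G_k)\times\{h_0\}$. The only neighbor of $(v,h_0)$ outside this copy is $(v,h_1)$, and $\Phi(v,h_1)=\theta(v)\notin L(v)$. Thus Ben can play $\psi(v)$, and he wins.
\end{proof}

\section{Graphs with $\ci$ linear in the order}
\label{sec:linear}

Corollary~\ref{cor:unbounded} gives $3$-colorable graphs of order $n$ with $\ci=\Omega(n^{1/4})$. If one more color class is allowed, then the trivial bound $\ci(G)\le n(G)$ is attained up to a constant factor.

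\begin{theorem}
\label{thm:linear}
There is a constant $c_0>0$ such that for every $n\ge1$ some $4$-colorable graph $G$ of order $n$ satisfies $\ci(G)\ge c_0n$.
\end{theorem}

\begin{proof}
For all $k\in\{3,4,5,6\}$, $d\in[k]$ and $i\in[4]$, take a copy $G_k^{d,i}$ of $G_k$, and let $B$ be the disjoint union of these copies. Fix a $4$-coloring of $B$ that does not use $i$ on $G_k^{d,i}$, and call its values \emph{sides}. Let $J_m$ consist of $m$ disjoint copies $B_1,\ldots,B_m$ of $B$, where two vertices from different copies are joined if and only if their sides differ. The sides form a $4$-coloring of $J_m$. We claim the following.
\begin{itemize}
\item[$(*)$] If $3m\le q\le6m$, then Ben wins on $J_m$ with $q$ colors.
\end{itemize}

Partition $[q]$ into palettes $P_1,\ldots,P_m$ with $3\le|P_j|\le6$. Up to and including his decisive move, Ben uses only colors from $P_j$ on $B_j$, so the edges between different copies of $B$ do not restrict him. Call a component $G_k^{d,i}$ of $B_j$ \emph{active} if $k=|P_j|$. On the other components of $B_j$, Ben follows a fixed proper coloring with three colors from $P_j$. When Ann first indicates a vertex of an active component $G_k^{d,i}$ of $B_j$, Ben renames the colors of its fragile coloring by a bijection $[k]\to P_j$ under which this vertex gets the $d^{\rm th}$ color of $P_j$. From then on he follows the renamed coloring in that component.

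Say that an active component of $B_j$ \emph{becomes ripe} when, for the first time, Ann indicates one of its vertices at which some color is fatal for this component, considered on its own with the palette $P_j$. By Theorem~\ref{thm:Gk}, every active component becomes ripe before it is fully colored, and this never happens at its first vertex. Ben lets all these opportunities pass until the last active component becomes ripe. Let this be the component $Q$ of $B_j$. At that moment he plays the fatal color in $Q$.

The first vertex of every active component has been colored by now. Hence, for all $\ell$ and $d$, the $d^{\rm th}$ color of $P_\ell$ appears on four vertices of $B_\ell$, the $i^{\rm th}$ of which is not on side $i$. These four vertices cannot all lie on one side, so every vertex outside $B_\ell$ is adjacent to one of them. Consequently, any extension of the present coloring uses only colors from $P_j$ on $Q$. No such extension exists, which proves $(*)$.

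We may assume that $n\ge2n(B)$, since smaller orders are covered by taking $c_0$ small. Let $r$ be the largest integer with $2^{r+1}n(B)\le n$. Let $G$ be the disjoint union of $J_1,J_2,J_4,\ldots,J_{2^r}$, together with enough isolated vertices to make its order $n$. By $(*)$, and because $G$ contains a triangle, Ben wins on $G$ for every $q\le6\cdot2^r$. Therefore $\ci(G)>6\cdot2^r>\frac{3n}{2n(B)}$.
\end{proof}

\section{Graphs with large girth}
\label{sec:girth}

The graphs constructed so far have many short cycles. We now remove them by replacing the frame with a sparse random blow-up. This technique goes back to Erd\H os~\cite{erdos-1959}, and our treatment of the blow-up follows the way it is used for uniquely colorable graphs by Bollob\'as and Sauer~\cite{bs-1976} and by Ne\v set\v ril and Zhu~\cite{nz-2004}. We use two standard estimates~\cite[Chapter 2]{jlr-2000} for a binomial random variable $Z$ with mean $\mu$:
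$$\Pr(Z\le\mu/2)\le e^{-\mu/8},\qquad \Pr(Z\ge m)\le(e\mu/m)^m\quad\text{for }m>\mu.$$

\begin{theorem}
\label{thm:girth}
For all $k,g\ge3$ there exists a $3$-colorable graph of girth larger than $g$ that has a fragile $k$-coloring.
\end{theorem}

\begin{proof}
Let $N$ be large, $D=\lceil\log^2N\rceil$ and $\varepsilon=1/(100k^2)$. Implied constants may depend on $k$ and $g$. For each $u\in V(F_k)$ take a set $V_u$ of $N$ vertices, and let $V$ be the disjoint union of these sets. For each $uu'\in E(F_k)$, join every pair in $V_u\times V_{u'}$ with probability $D/N$. Add $DN$ disjoint traps of length $g$ of every type. For each trap vertex $v$ and each $u\in A(v)$, join $v$ to a uniformly random vertex of $V_u$. All choices are independent. Call a cycle \emph{short} if its length is at most $g$.

We claim that the following hold with probability tending to $1$ as $N\to\infty$.
\begin{itemize}
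\item[(P1)] If $uu'\in E(F_k)$, then every vertex of $V_u$ has at least $D/2$ neighbors in $V_{u'}$.
\item[(P2)] If $uu'\in E(F_k)$, then any subsets of $V_u$ and $V_{u'}$, each of size at least $\varepsilon N$, are joined by at least $N$ edges.
\item[(P3)] Every nonempty $W\subseteq V$ with $|W|\le N/30$ spans fewer than $D|W|/8$ edges.
\item[(P4)] If $U\subseteq V$ contains at least $N/k$ vertices of each $V_u$, then at least $N$ traps of every type have all their outside neighbors in $U$.
\item[(P5)] There are at most $\sqrt N$ short cycles, and those contained in $V$ are pairwise vertex-disjoint.
\end{itemize}

By the first estimate, (P1) fails with probability $O(Ne^{-D/8})$. In (P4), the traps have the required property independently, each with probability at least $k^{-4g(k-2)}$. Thus in both (P2) and (P4), a fixed choice of sets gives a binomial variable of mean $\Omega(DN)$, and it fails with probability $e^{-\Omega(DN)}$. There are only $2^{O(N)}$ choices. For (P3), a set of size $w\le N/30$ spans at most $w^2D/(2N)$ edges in expectation. By the second estimate, it violates (P3) with probability at most $(4ew/N)^{Dw/8}\le2^{-Dw/8}$, and $\sum_{w\ge1}(3kN\,2^{-D/8})^w\to0$.

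For (P5), note that a trap of length $g$ has girth $2g+1$. Hence a short cycle has $\ell\ge1$ vertices in $V$, and they cut it into $\ell$ segments. There are $O(N^\ell)$ choices for these vertices. A segment that is a single edge is present with probability at most $D/N$. A segment through a trap can be chosen in $O(DN)$ ways, and it requires two edges, each present with probability at most $1/N$. The probability that several distinct edges are all present is at most the product of their probabilities. So the expected number of short cycles is $O(D^g)$, and Markov's inequality gives the first part of (P5). Two distinct intersecting short cycles in $V$ form a subgraph with at most $2g$ edges and with more edges than vertices. The expected number of such subgraphs is $O(D^{2g}/N)$, which gives the second part.

Fix an outcome that satisfies (P1)--(P5). Delete every trap that meets a short cycle, and delete one edge from every short cycle contained in $V$. The resulting graph $G$ has girth larger than $g$. For large $N$, it satisfies (P1) with $D/4$ in place of $D/2$, (P2) with at least one edge, (P3) as stated, and (P4) with at least three traps.

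Coloring $V_{(s,j)}$ with $s$ and each trap vertex $v$ with $\rho(v)+1$ shows that $G$ is $3$-colorable. Extend $\varphi$ from the traps to a $k$-coloring of $G$ by giving color $j$ to $V_{(s,j)}$. We apply Proposition~\ref{prop:criterion} to the family of traps of $G$. Condition (a) holds as before. Let $X$ meet all but at most two traps. Since $G$ has at least three traps of every type, $|\varphi(X)|\ge k-2$.

Let $f$ be a $k$-coloring of $G$ that agrees with $\varphi$ on $X$. For $u\in V(F_k)$, let $f^*(u)$ be a most frequent color on $V_u$, and let
$$U=\bigcup_{u\in V(F_k)}\{w\in V_u:\ f(w)=f^*(u)\}.$$
Then $|U\cap V_u|\ge N/k\ge\varepsilon N$ for all $u$, so $f^*$ is a $k$-coloring of $F_k$ by (P2). By (P4), for every type there is a trap that contains a vertex $v\in X$ and has all its outside neighbors in $U$. This vertex has color $\varphi(v)$, and every color of $f^*(A(v))$ appears on its neighbors. Hence $\varphi(v)\notin f^*(A(v))$. Lemma~\ref{lem:frame} now provides a permutation $\sigma$ with $f^*(s,j)=\sigma(j)$.

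We show that $W=V-U$ is empty. Let $u=(s,j)$ and $j'\ne j$. The neighbor $u'=(s+1,j')$ of $u$ satisfies $f^*(u')=\sigma(j')$. By (P2), fewer than $\varepsilon N$ vertices of $V_u$ have color $\sigma(j')$. By (P1), each of them has at least $D/4$ neighbors in $V_{u'}$, and all these neighbors lie in $W$. It follows that $|W|\le3k^2\varepsilon N\le N/30$ and that $W$ spans at least $D|W|/8$ edges. Thus $W=\emptyset$ by (P3).

Therefore $f=\sigma\circ\varphi$ on $V$, and by Lemma~\ref{lem:trap} also on the traps. This verifies (b), so $\varphi$ is fragile.
\end{proof}

Taking the disjoint union of such graphs for $k=3,\ldots,K$ and applying Proposition~\ref{prop:fragile}, we obtain the following.

\begin{corollary}
\label{cor:girth}
For all $K,g\ge3$ there exists a $3$-colorable graph $G$ of girth larger than $g$ with $\ci(G)>K$.
\end{corollary}

\section{Concluding remarks}
\label{sec:conclude}

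For each fixed $r\ge4$, Theorem~\ref{thm:linear} shows that the largest indicated chromatic number of an $r$-colorable graph of order $n$ is $\Theta(n)$. For $r=3$, Corollary~\ref{cor:unbounded} gives only $\Omega(n^{1/4})$. The fourth side in Section~\ref{sec:linear} was used to force every color onto two different sides, and we do not know how to do without it.

\begin{question}
Are there $3$-colorable graphs of arbitrarily large order $n$ with $\ci=\Omega(n)$?
\end{question}

The graph $G_4$, on which Ann wins with three colors and loses with four, has $876$ vertices. We made no attempt to minimize this number.

\begin{question}
What is the smallest order of a graph $G$ on which Ben wins with some number $q>\ci(G)$ of colors?
\end{question}

By Corollary~\ref{cor:girth}, forbidding short cycles does not restore the conjecture. Other structural assumptions might, and perfect graphs, which were already considered in~\cite{gr-2012}, are a natural test case.

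\begin{question}
Is $\ci$ bounded by a function of $\chi$ in the class of perfect graphs?
\end{question}

\end{document}
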